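\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\MD}{\mathcal{M}_{\mathcal{D}}}
\newcommand{\inD}{\in_{\mathcal{D}}}
\newcommand{\eqD}{=_{\mathcal{D}}}
\newcommand{\AAA}{\mathsf{A}}
\newcommand{\BBB}{\mathsf{B}}
\newcommand{\CCC}{\mathsf{C}}
\newcommand{\III}{\mathsf{I}}
\newcommand{\KKK}{\mathsf{K}}
\newcommand{\WWW}{\mathsf{W}}
\newcommand{\YYY}{\mathsf{Y}}
\newcommand{\ccc}{\mathsf{cc}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\bbot}{{\bot\!\!\!\bot}}
\newcommand{\ps}{\cdot}
\newcommand{\ul}{\underline}
\newcommand{\gl}{\gimel}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\neps}{\mathrel{\not\!\varepsilon}}
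\newcommand{\hto}{\hookrightarrow}
\newcommand{\bv}[1]{\langle #1\rangle}
\newcommand{\indi}{^{\mathrm{int}}}
\newcommand{\Lt}{\widetilde{\Lambda}}
\newcommand{\ZFe}{ZF$_\varepsilon$}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Bar recursion in classical realizability:\\
the axiom of choice and all true sentences of set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}
We determine the model of ZF which J.-L. Krivine associated in \cite{Kbar} with the realizability
algebra of Berardi, Bezem and Coquand, the \emph{BBC algebra}. Our notations are those of
\cite{K2,Kbar,K5}.

The use of bar recursion \cite{Spc} to realize dependent choice goes back to \cite{BBC,BO}, and
T.~Streicher \cite{Str} brought it into classical realizability. In \cite{Kbar}, Krivine realized
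countable and dependent choice in the BBC algebra. He deduced that the realizability model has
\emph{the same reals} as its inner model $\MD$, an elementary extension of the ground model $\cM$
which he had found in \cite{K4}. This gave closed $\lambda_c$-terms for ``$\RR$ is well orderable'',
for the continuum hypothesis (when $\cM\models V=L$) and for the true formulas of analysis.

Stronger axioms have since been realized in other algebras. L.~Fontanella and G.~Geoffroy \cite{FG}
obtained Zorn's lemma up to a given cardinal and, with R.~Matthews \cite{FGM}, several large
cardinal axioms; see also the lecture \cite{Fon}. The first program for the full axiom of choice
is due to Krivine \cite{K5}. It uses new instructions, including one for parallelism. His method
extends to the axioms which can be obtained by forcing but, as he notes, not to $V=L$.
Parallelism is also the reason why Streicher's model in Scott domains collapses to the ground model
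\cite{Str}.

We show that the original BBC algebra is enough for all these axioms: \emph{its model of ZF has
the same sets as $\MD$}. It follows that:

\begin{quote}\emph{From each sentence $F$ of ZF one can compute a closed $\lambda_c$-term $\theta_F$,
which realizes $F$ if and only if $F$ is true in the ground model.}\end{quote}

The ground model only has to satisfy ZF + DC. Thus the full axiom of choice is realized by a
sequential program, with no instruction other than $\ccc$. So are $V=L$, any large cardinal axiom,
and the axiom of determinacy, over ground models which satisfy them. (In arithmetic, determinacy was
given a computational interpretation by T.~Hida \cite{Hid}.)

In section~\ref{alg}, we recall the algebra and put a topology with a countable base on its terms.\\
In section~\ref{inner}, we construct $\MD$. This model is Krivine's, but in the BBC algebra it has a
short direct construction, which avoids the choice principle assumed in \cite{K4}.\\
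Section~\ref{subsets} contains the main new argument: by means of the countable base, every subset of
$\MD$ is defined in $\MD$ from a real.\\
In section~\ref{true}, we obtain the terms $\theta_F$.\\
In \cite{Kbar}, countable choice is realized for all formulas of the non-extensional theory \ZFe. We
show in section~\ref{limits} that \emph{in this form, choice already fails for families indexed by
$\omega_1$}.\\
In section~\ref{coh}, we extend the main result to Streicher's model in coherence spaces.

\section{The BBC algebra}\label{alg}
We fix a ground model $\cM$ of ZF + DC, in which the algebra is defined as in \cite{Kbar}.

$\bullet$~~The set $\Lambda$ of \emph{terms} is generated by application from the constants
$\BBB,\CCC,\III,\KKK,\WWW,\ccc,\AAA$, the variables $\pp,\qq_0,\ldots,\qq_N$, and the \emph{oracles}.
There is one oracle $\bigwedge_i\xi_i$, which is a new constant, for each sequence $(\xi_i)_{i\in\NN}$
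of terms without variables. We write $\xi\eta\zeta$ for $(\xi\eta)\zeta$.

$\bullet$~~The set $\Pi$ of \emph{stacks} consists of the finite sequences
$t_0\ps\ldots\ps t_{n-1}\ps\pi_0$ of terms, $\pi_0$ being the empty stack. We set $\kk_{\pi_0}=\AAA$ and
$\kk_{t\ps\pi}=\CCC(\BBB\CCC\BBB)\,t\,\kk_\pi$.

$\bullet$~~The \emph{numerals} are $\ul0=\KKK\III$ and $\ul{n+1}=\sigma\ul n$, with
$\sigma=\BBB\WWW(\CCC(\BBB\BBB\BBB))$.

$\bullet$~~\emph{Execution} is the preorder $\succ$ generated by the deterministic rules:
\[\begin{array}{ll}
\xi\eta\star\pi\succ\xi\star\eta\ps\pi & \III\star\xi\ps\pi\succ\xi\star\pi\\
\BBB\star\xi\ps\eta\ps\zeta\ps\pi\succ\xi\star\eta\zeta\ps\pi\qquad & \KKK\star\xi\ps\eta\ps\pi\succ\xi\star\pi\\
\CCC\star\xi\ps\eta\ps\zeta\ps\pi\succ\xi\star\zeta\ps\eta\ps\pi & \WWW\star\xi\ps\eta\ps\pi\succ\xi\star\eta\ps\eta\ps\pi\\
\ccc\star\xi\ps\pi\succ\xi\star\kk_\pi\ps\pi & \AAA\star\xi\ps\pi\succ\xi\star\pi_0\\
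\bigwedge_i\xi_i\star\ul n\ps\pi\succ\xi_n\star\pi &
\end{array}\]
The pole $\bbot$ is the set of processes which reduce to some $\pp\star\varpi$. We write $\xi\succ\eta$
when $\xi\star\pi\succ\eta\star\pi$ for all $\pi$.

A \emph{closed $\lambda_c$-term} is a term built from $\BBB,\CCC,\III,\KKK,\WWW,\ccc$ alone. As usual,
$\lambda$-terms are translated into combinators so as to respect weak head reduction. We use Turing's
fixed point combinator $\YYY$, and the closed $\lambda$-term $\chi$ of \cite{Kbar}, which satisfies
\[\chi\ul kfz\ul i\succ f\ul i\ \text{ if }i<k\;;\qquad\chi\ul kfz\ul i\succ z\ \text{ if }i\ge k.\]

\subsection*{Formulas and realizers}
The formulas of \ZFe\ are built from the relation symbols $\neps,\notin,\subset$ with
$\top,\bot,\to,\forall$. There is a function symbol for each functional defined in $\cM$. Expressions
such as $(x,y)$, $x\cup\{\emptyset\}$, or $f[x]=\{y\;;\;(x,y)\in f\}$ always denote these functionals.
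We write $a\simeq b$ for ``$a\subset b$ and $b\subset a$''. The axioms of \ZFe\ are
\[a\in b\leftrightarrow(\exists c\eps b)\,a\simeq c\;;\qquad a\subset b\leftrightarrow(\forall c\eps a)\,c\in b\;;\]
together with induction, comprehension, pairing, union, power set, collection and infinity for the
non-extensional relation $\varepsilon$.

Each closed formula $F$ with parameters in $\cM$ has a falsity value $\|F\|\subset\Pi$, and
$\xi\Vdash F$ means that $\xi\star\pi\in\bbot$ for all $\pi\in\|F\|$. We have $\|\top\|=\emptyset$,
$\|\bot\|=\Pi$ and
\[\|a\neps b\|=\{\pi\;;\;(a,\pi)\in b\}\;;\qquad\|\forall x\,F[x]\|=\textstyle\bigcup_a\|F[a]\|\;;\]
\[\|F\to G\|=\{\xi\ps\pi\;;\;\xi\Vdash F,\ \pi\in\|G\|\}.\]
The values of $\notin,\subset$, defined in \cite{K2}, will not be needed. The strong equality $a=b$
has the value of $\bot\to\bot$ if $a,b$ are equal, and that of $\top\to\bot$ otherwise. We set
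$\gl E=E\times\Pi$ and
\[\|\forall x^{\gl E}F[x]\|=\textstyle\bigcup_{a\in E}\|F[a]\|\;;\qquad
\|\forall n\indi F[n]\|=\{\ul n\ps\pi\;;\;n\in\NN,\ \pi\in\|F[n]\|\}.\]
Finally, $\|a=b\hto F\|$ is $\|F\|$ if $a,b$ are equal, and is empty otherwise.

For a statement $F(\vec x)$ about $\cM$, the function symbol $\bv{F(\vec x)}$ gives its truth value
$0$ or $1$ in $\cM$. We write $\Vdash F$ when some closed $\lambda_c$-term realizes $F$. The following
general facts are in \cite{K2,K5}; they do not require choice in $\cM$ (see also \cite{Mat}).

$\bullet$~~The axioms of \ZFe, and the axioms of equality for $=$, are realized. A classical deduction
from realized formulas is effectively translated into a closed $\lambda_c$-term which realizes its
conclusion.

$\bullet$~~Every Horn formula $\forall\vec x\,(t_1=u_1,\ldots,t_k=u_k\to t=u)$ true in $\cM$ is
realized, by a term which only depends on $k$. In particular, $\gl2$ is a Boolean algebra.

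$\bullet$~~The equivalence of $\hto$ with $\to$ is realized, and so is
$x\eps\gl E\leftrightarrow\bv{x\in E}=1$. The quantifier $\forall x^{\gl E}$ ranges over the
$\varepsilon$-elements of $\gl E$. The quantifier $\forall n\indi$ ranges over a subset of $\gl\NN$
containing $0$ and closed under successor, whose elements we call the \emph{integers}.

An argument \emph{in $\cN$} (the realizability model) is a classical deduction from realized
formulas. A statement \emph{holds in $\cN$} if its universal closure is realized by a closed
$\lambda_c$-term. Keeping only $\notin,\subset$, with $\simeq$ as equality, we get a model $\cN_\in$ of ZF.

Here are the results of \cite[sections 1--3]{Kbar} which we need.

\begin{theorem}[Krivine]\label{known}\ \\
i)~~No term without variables realizes $\bot$. We have $\xi\Vdash F\to G$ iff $\xi\eta\Vdash G$ for all
$\eta\Vdash F$; and $\xi\Vdash\forall n\indi F[n]$ iff $\xi\ul n\Vdash F[n]$ for all $n\in\NN$.\\
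ii)~~For each sequence $(\xi_i)$ of terms, there is a term $\phi$ such that $\phi\ul i\succ\xi_i$ for all
$i$, with the following property. If $U\phi\Vdash\bot$, there is a $k$ such that $U\psi\Vdash\bot$
whenever $\psi\ul i\succ\xi_i$ for all $i<k$.\\
iii)~~For every formula $F$ of \ZFe\ with parameters, a fixed closed $\lambda$-term, built from the bar
recursion operator, realizes
\[\mathrm{(CC)}\qquad\forall n\exists x\,F[n,x]\to\exists f\,\forall n\indi F[n,f[n]]\;;\]
\[\mathrm{(DC)}\qquad\forall x\exists y\,F[x,y]\to\exists f\,\forall n\indi F[f[n],f[n+1]].\]
iv)~~If $\xi\star\pi_0\in\bbot$, then $\xi\Vdash\bot$.\\
v)~~If $d\Vdash\bot\to\bot$ and $d\nVdash\top\to\bot$, then $d\qq_0\star\pi_0\succ\qq_0\star\varpi$ for
some $\varpi$.\\
vi)~~In $\cN$, the algebra $\gl2$ has an element other than $0$ and $1$.
\end{theorem}

{\small\textbf{Remark.} The proof of (iii) in \cite{Kbar} uses choice in $\cM$ only to build one
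sequence by recursion, so that dependent choice suffices. Item (v) is the lemma of \cite{Kbar} on the
\emph{efficient occurrence} of $\pp$, applied to $d\pp\star\pi_0$: as $d\nVdash\top\to\bot$, the
efficient occurrence must be the last one.}

\subsection*{A topology on terms}
We define equivalence relations $\equiv_n$ on $\Lambda$ by recursion on $n$. We set $\xi\equiv_n\xi'$
when $\xi'$ is obtained from $\xi$ by replacing each occurrence of an oracle $\bigwedge_i\xi_i$ with an
oracle $\bigwedge_i\xi'_i$ such that $\xi_i\equiv_{n-1}\xi'_i$ for all $i<n$. For $n=0$, the new oracle
is arbitrary.

Each $\equiv_n$ is compatible with application, and $\equiv_{n+1}$ refines $\equiv_n$. A numeral
contains no oracle, so it is equivalent only to itself. We extend $\equiv_n$ termwise to stacks and
processes; then $\pi\equiv_n\pi'$ implies $\kk_\pi\equiv_n\kk_{\pi'}$.

By induction on $n$, each class of $\equiv_n$ is described by a finite word. So we can list the classes
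of all these relations in a single sequence $O_0,O_1,\ldots$ We call \emph{open} any union of such
sets.

\begin{lemma}\label{open}
Let $x$ be $\pp$ or $\qq_0$. If a process $s$ reduces to a process with head $x$, there is an $n$ such
that every $s'\equiv_ns$ does too. In particular, $\{b\in\Lambda\;;\;tbu\Vdash\bot\}$ is open for all
terms $t,u$.
\end{lemma}
We argue by induction on the length of the reduction. If the head of $s$ is $x$, take $n=0$.
Otherwise, let $s_1$ be the next process, and let $n$ be suitable for $s_1$.

If the first step is not an oracle call, the same rule applies to any $s'\equiv_ns$ and gives a
process $\equiv_ns_1$. Suppose that it is $\bigwedge_i\xi_i\star\ul m\ps\pi\succ\xi_m\star\pi$, and let
$k=\max(m,n)$. Any $s'\equiv_{k+1}s$ has the form $\bigwedge_i\xi'_i\star\ul m\ps\pi'$, with
$\xi'_m\equiv_k\xi_m$ and $\pi'\equiv_k\pi$. So it again reduces to a process $\equiv_ns_1$.

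The last assertion follows by theorem~\ref{known}(iv).\qed

\section{The inner model $\MD$}\label{inner}
For $\alpha\eps\gl2$, we define the formula
\[\cD[\alpha]\ \equiv\ \forall n^{\gl\NN}\,\neg\,\forall m\indi(\alpha\wedge\bv{n=m}=0).\]
To describe its realizers, we set in $\cM$:
\[U_0=\{u\in\Lambda\;;\;u\ul m\Vdash\bot\to\bot\text{ for all }m\}\;;\qquad
U_1=\{u\in U_0\;;\;u\ul m\Vdash\top\to\bot\text{ for some }m\}.\]
Then, for $\alpha=0,1$, we have $\|\cD[\alpha]\|=\{u\ps\pi\;;\;u\in U_\alpha,\ \pi\in\Pi\}$. Thus
$d\Vdash\cD[\alpha]$ iff $du\Vdash\bot$ for all $u\in U_\alpha$, and $\|\cD[1]\|\subset\|\cD[0]\|$.

From now on, $\phi$ is the term given by theorem~\ref{known}(ii) for the constant sequence
$\xi_i=\III$. It will occur in formulas, but never in our programs. We define two closed
$\lambda$-terms:
\[\delta=\lambda u\,\YYY\big(\lambda h\lambda m\,u\,m\,(h(\sigma m))\big)\,\ul0\;;\qquad
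T=\lambda d\lambda j\lambda c\;d\big(\chi\,j\,(\KKK\III)(\KKK c)\big).\]
Intuitively, $Tdjc$ runs $d$ with a time limit $j$, and passes control to $c$ when the limit is reached.

\begin{lemma}\label{timer}\ \\
i)~~If $u\ul m\Vdash\bot\to\bot$ for $m<n$ and $u\ul n\Vdash\top\to\bot$, then $\delta u\Vdash\bot$.
Hence $\delta\Vdash\cD[1]$.\\
ii)~~If $d\Vdash\cD[1]$, then $Td\in U_0$. If moreover $d\phi\Vdash\bot$, then
$Td\ul j\Vdash\top\to\bot$ for all large $j$, so that $Td\in U_1$.\\
iii)~~If $d\Vdash\cD[0]$, then $d\Vdash\cD[1]$ and $d\phi\Vdash\bot$.
\end{lemma}
i)~~We have $\delta u\succ H\ul0$, for a term $H$ such that $H\ul m\succ u\,\ul m\,(H\,\ul{m+1})$. So
$H\ul n\Vdash\bot$, and then $H\ul m\Vdash\bot$ for $m=n-1,\ldots,0$.

ii)~~Let $\psi_{j,c}=\chi\ul j(\KKK\III)(\KKK c)$, so that $Td\ul jc\succ d\psi_{j,c}$. We have
$\psi_{j,c}\ul i\succ\III$ for $i<j$, and $\psi_{j,c}\ul i\succ\KKK c$ for $i\ge j$. If $c\Vdash\bot$,
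then $\psi_{j,c}\in U_1$ and so $d\psi_{j,c}\Vdash\bot$. Thus $Td\in U_0$. If $d\phi\Vdash\bot$,
theorem~\ref{known}(ii) gives a $k$ such that $d\psi_{j,c}\Vdash\bot$ for all $j\ge k$ and all terms $c$.

iii)~~Indeed, $U_1\subset U_0$ and $\phi\in U_0$.\qed

\begin{theorem}\label{uf}
In $\cN$, the formula $\cD$ defines an ultrafilter on $\gl2$.
\end{theorem}
We have $\delta\Vdash\cD[1]$, and $\lambda d\,d(\KKK\III)\Vdash\neg\cD[0]$ since $\KKK\III\in U_0$.
Moreover,
\[\lambda d\lambda d'\,d(Td')\Vdash\forall\alpha^{\gl2}(\cD[\alpha],\cD[\neg\alpha]\to\bot),\]
because, by lemma~\ref{timer}, $d'\Vdash\cD[\neg\alpha]$ implies $Td'\in U_\alpha$ for $\alpha=0,1$.

It remains to show, in $\cN$, that the $\alpha$ such that $\neg\cD[\alpha]$ form an ideal. This
condition says that there is an $n\eps\gl\NN$ with $\alpha\wedge\bv{n=m}=0$ for every integer $m$. It is
clearly inherited by smaller elements. Let $n,n'$ be witnesses for $\alpha,\beta$. Let $n''$ be the
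value at $(\alpha,n,n')$ of the functional ``$n$ if $\alpha=1$, and $n'$ otherwise''. Then $n''$ is a
witness for $\alpha\vee\beta$, by the Horn formula
\[\alpha\wedge\bv{n=m}=0,\ \beta\wedge\bv{n'=m}=0\ \to\ (\alpha\vee\beta)\wedge\bv{n''=m}=0.\]\qed

The structure $\MD$ has the same individuals and function symbols as $\cN$. For a statement
$F(\vec x)$ about $\cM$, we write $\MD\models F(\vec x)$ for $\cD[\bv{F(\vec x)}]$. Its membership and
equality are $x\inD y\equiv\cD[\bv{x\in y}]$ and $x\eqD y\equiv\cD[\bv{x=y}]$.

\begin{theorem}\label{los}
In $\cN$, the relation $\MD\models F$ commutes with $\bot$, $\to$ and $\forall$. If $F$ is a closed
formula true in $\cM$, then $\delta\Vdash(\MD\models F)$. Thus $\MD$ is an elementary extension of $\cM$.
\end{theorem}
The cases of $\bot$ and $\to$ follow from theorem~\ref{uf}. Since $\|\cD[1]\|\subset\|\cD[0]\|$, we have
for all $\vec a$:
\[\|\forall x\,\cD[\bv{F(x,\vec a)}]\|=\|\cD[\bv{\forall x\,F(x,\vec a)}]\|,\]
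which settles the case of $\forall$. The second assertion is lemma~\ref{timer}(i).\qed

{\small\textbf{Remark.} We shall use two kinds of facts about individuals of $\cN$. The equation
$\bv F=1$ implies $\MD\models F$, but the converse fails in general.}

\begin{lemma}\label{omega}
The following hold in $\cN$, for all formulas $R,G$ of \ZFe.\\
i)~~If $n\inD\NN$, then $n\eqD m$ for some integer $m$.\\
ii)~~There is a $\rho\eps\gl\cP(\NN)$ such that $n\inD\rho\leftrightarrow R[n]$ for every integer $n$.\\
iii)~~If $G[x]$ holds for some $x$, it holds for some $x$ such that $\neg G[y]$ for all $y\inD x$.
\end{lemma}
i)~~Applying the functional ``$n$ if $n\in\NN$, and $0$ otherwise'', we may assume $n\eps\gl\NN$. So it
suffices to realize $\forall n^{\gl\NN}\neg\forall m\indi\,\cD[\bv{n\ne m}]$.

Let $n\in\NN$ and $w\Vdash\forall m\indi\,\cD[\bv{n\ne m}]$. By lemma~\ref{timer}, we have
$T(w\ul m)\ul j\Vdash\bot\to\bot$ for all $m,j$, and $T(w\ul n)\ul j\Vdash\top\to\bot$ for all large
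$j$. We set
\[u=\lambda j\lambda c\;\delta\big(\chi\,j\,(\lambda m\,T(wm)j)(\KKK c)\big).\]
By lemma~\ref{timer}(i), $u\ul jc\Vdash\bot$ in two cases. The first is when $c\Vdash\bot$, using the
index $j$. The second is when $j>n$ is large and $c$ is arbitrary, using the index $n$. Thus
$u\in U_1$, and $\lambda w\,\delta u$ is the required realizer.

ii)~~This is the argument of \cite[section 4]{Kbar}. By (CC), there is an $f$ such that, for every
integer $n$, we have $f[n]=1$ if $R[n]$, and $f[n]=0$ otherwise. Let $\rho=\{n\in\NN\;;\;f[n]=1\}$. Then
$\bv{n\in\rho}=f[n]$ for every integer $n$.

iii)~~Otherwise, (DC) applies to the formula $G[y]\wedge(G[x]\to y\inD x)$. It gives an $f$ such that
$f[n+2]\inD f[n+1]$ for every integer $n$. By (i),
$\MD\models(\forall n\in\NN)\,f[n+2]\in f[n+1]$. This contradicts foundation in $\MD$.\qed

\section{Subsets of $\MD$}\label{subsets}
We first make realizers available inside $\cN$. Let
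\[\Lt=\{(t,t\ps\pi)\;;\;t\in\Lambda,\ \pi\in\Pi\}.\]
For a fixed formula $G[\vec z\,]$ of \ZFe, ``$t\Vdash G[\vec z\,]$'' is a statement about $\cM$. So
$\bv{t\Vdash G[\vec z\,]}$ is a function symbol in $t,\vec z$. Application of terms is a function symbol
as well.

\begin{lemma}\label{reflect}
The following hold in $\cN$.\\
i)~~If $G[\vec z\,]$, then there is a $t\eps\Lt$ such that $\bv{t\Vdash G[\vec z\,]}=1$.\\
ii)~~If $t\eps\Lt$ and $u\eps\Lt$, then $tu\eps\Lt$.\\
iii)~~If $d\eps\Lt$ and $\bv{d\Vdash\cD[1]}=1$, then $\MD\models(d\phi\nVdash\bot)$.\\
iv)~~If $d\eps\Lt$ and $\bv{d\Vdash\bot\to\bot}=1$, then $\bv{d\Vdash\top\to\bot}=0$.
\end{lemma}
i)~~The formulas $\forall t\,(\bv{t\Vdash G[\vec z\,]}=1\hto t\neps\Lt)$ and $\neg G[\vec z\,]$ have the
same falsity value, namely $\{t\ps\pi\;;\;t\Vdash G[\vec z\,],\ \pi\in\Pi\}$.

For the other items, define $\|\forall t^{\Lt}E[t]\|=\{t\ps\pi\;;\;t\in\Lambda,\ \pi\in\|E[t]\|\}$. This
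formula implies $(\forall t\eps\Lt)E[t]$, since
\[\lambda x\lambda k\lambda t\,k(xt)\Vdash\forall t^{\Lt}E[t]\to\forall t\,(\neg E[t]\to t\neps\Lt).\]

ii)~~We have $\lambda t\lambda u\lambda k\,k(tu)\Vdash\forall t^{\Lt}\forall u^{\Lt}(tu\eps\Lt)$.

iii)~~By lemma~\ref{timer}(ii), if $d\Vdash\cD[1]$, then $Td\in U_\alpha$ for
$\alpha=\bv{d\phi\Vdash\bot}$. Therefore
\[\lambda d\lambda e\,e(Td)\Vdash\forall d^{\Lt}\big(\bv{d\Vdash\cD[1]}=1\hto
\neg\cD[\bv{d\phi\Vdash\bot}]\big).\]

iv)~~If $d\Vdash\bot\to\bot$, then $d$ realizes the equation $\bv{d\Vdash\top\to\bot}=0$, whether this
equation is true or false. So $\III$ realizes
$\forall d^{\Lt}(\bv{d\Vdash\bot\to\bot}=1\hto\bv{d\Vdash\top\to\bot}=0)$.\qed

\begin{theorem}\label{sep}
Let $X[x]$ be a formula of \ZFe, with parameters. In $\cN$, suppose that $X[x]$ and $x\eqD y$ imply
$X[y]$. Then, for every $c$, there is a $g$ such that
\[\forall x\,\big(x\inD g\leftrightarrow x\inD c\wedge X[x]\big).\]
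\end{theorem}
The parameters of $X$ are understood, as additional arguments, in everything below. Let
\[H\equiv\forall x\forall y\,\big(X[x],\neg X[y]\to\cD[\bv{x\ne y}]\big).\]
In $\cM$, we set $\Omega(\theta,a)=\{b\in\Lambda\;;\;\theta ab\phi\Vdash\bot\}$. If $\theta\Vdash H$,
$a\Vdash X[x]$ and $b\Vdash\neg X[y]$, then $\theta ab\Vdash\cD[\bv{x\ne y}]$. By
lemmas~\ref{timer}(iii) and~\ref{open}, the following two statements are therefore true in $\cM$:

(1)~~If $\theta\Vdash H$, $a\Vdash X[x]$ and $b\Vdash\neg X[y]$, then $\theta ab\Vdash\cD[1]$.

(2)~~If $\theta\Vdash H$, $a\Vdash X[x]$ and $b\Vdash\neg X[x]$, then
$b\in O_n\subset\Omega(\theta,a)$ for some $n\in\NN$.

We now argue in $\cN$. The hypothesis implies $H$. By lemma~\ref{reflect}(i), we can fix
$\theta\eps\Lt$ such that $\bv{\theta\Vdash H}=1$. Consider the formula
\[R[n]\ \equiv\ \exists y\,(\exists b\eps\Lt)\big(\bv{b\Vdash\neg X[y]}=1\ \wedge\ b\inD O_n\big).\]
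It is compatible with $\eqD$. So lemma~\ref{omega}(i),(ii) gives a $\rho$ such that, for \emph{all} $n$:
\[n\inD\rho\ \leftrightarrow\ n\inD\NN\wedge R[n].\]
By comprehension in $\MD$, there is a $g$ such that
\[\MD\models\ g=\big\{x\in c\;;\;\exists a\,\big(a\Vdash X[x]\ \wedge\
(\forall n\in\rho)\,O_n\not\subset\Omega(\theta,a)\big)\big\}.\]

$\bullet$~~Suppose that $x\inD c$ and $X[x]$. Take $a\eps\Lt$ such that $\bv{a\Vdash X[x]}=1$. We show
that $a$ witnesses $x\inD g$. Let $n\inD\rho$, and let $y,b$ be given by $R[n]$. Read as a Horn formula,
(1) gives $\bv{\theta ab\Vdash\cD[1]}=1$. We also have $\theta ab\eps\Lt$, by lemma~\ref{reflect}(ii).
By lemma~\ref{reflect}(iii), $\MD\models b\notin\Omega(\theta,a)$. Since $b\inD O_n$, we get
$\MD\models O_n\not\subset\Omega(\theta,a)$, as required.

$\bullet$~~Conversely, suppose that $x\inD g$, with a witness $a$ in $\MD$, and that $\neg X[x]$. Take
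$b\eps\Lt$ such that $\bv{b\Vdash\neg X[x]}=1$. The three hypotheses of (2) hold in $\MD$. So there is
an $n\inD\NN$ such that $\MD\models b\in O_n\subset\Omega(\theta,a)$. Then $x$ and $b$ witness $R[n]$,
so that $n\inD\rho$. This contradicts the choice of $a$.\qed

{\small\textbf{Remark.} Bar recursion alone would not be enough. A $\sigma$-closed forcing satisfies
both choice principles and adds no real, but it may add subsets of $\omega_1$. It is the countable base
$(O_n)$ which reduces $X$ to the real $\rho$.}

\section{Realizing the true sentences}\label{true}
We now collapse $\MD$ onto $\cN_\in$. As $\varepsilon$ is not extensional, we give the collapse as a
relation. We argue in $\cN$.

Let $E(x)=\gl(x\cup\{\emptyset\})$. Every $y\inD x$ is $\eqD$ to an $\varepsilon$-element of $E(x)$,
namely its image by the functional ``$y$ if $y\in x$, and $\emptyset$ otherwise''.

A set $R$ is a \emph{correspondence} if, whenever $(x,a)\eps R$:

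-- for each $b\eps a$, there is a $y\inD x$ such that $(y,b)\eps R$;\\
-- for each $y\inD x$, there are $y'\eqD y$ and $b\eps a$ such that $(y',b)\eps R$.

We write $x\sim a$ if $(x',a)\eps R$ for some $x'\eqD x$ and some correspondence $R$. This relation is
compatible with $\eqD$ in $x$.

\begin{lemma}\label{bisim}
The following hold in $\cN$.\\
i)~~$x\sim a$ iff $(\forall b\eps a)(\exists y\inD x)\,y\sim b$ and
$(\forall y\inD x)(\exists b\eps a)\,y\sim b$.\\
ii)~~If $x\sim a$ and $y\sim b$, then $x\eqD y\leftrightarrow a\simeq b$ and
$x\inD y\leftrightarrow a\in b$.\\
iii)~~For every $x$, there is an $a$ such that $x\sim a$.
\end{lemma}
i)~~The direct implication is clear. For the converse, apply collection over $a$ and over $E(x)$ to
obtain a set of correspondences which witness all the required instances of $y\sim b$. Their union,
with the pair $(x,a)$ added, is a correspondence.

ii)~~We prove the first equivalence by $\varepsilon$-induction on $a$, for all $x,y,b$. By (i), the
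relation $\sim$ matches the $\inD$-elements of $x$ with the $\varepsilon$-elements of $a$, in both
directions, and likewise for $y$ and $b$. For matched elements $x'\sim a'\eps a$ and $y'\sim b'\eps b$,
the induction hypothesis gives $x'\eqD y'\leftrightarrow a'\simeq b'$. So $x$ and $y$ have the same
$\inD$-elements iff $a\simeq b$. We conclude by extensionality in $\MD$.

For the second equivalence, $x\inD y$ iff $x\eqD y'$ for some $y'\inD y$. By (i) and the first
equivalence, this holds iff $a\simeq b'$ for some $b'\eps b$.

iii)~~We use induction along $\inD$, by lemma~\ref{omega}(iii). The induction hypothesis and collection
over $E(x)$ give a set $C$ such that $(\forall y\inD x)(\exists b\eps C)\,y\sim b$. By (i),
$x\sim\{b\eps C\;;\;(\exists y\inD x)\,y\sim b\}$.\qed

\begin{theorem}\label{iso}
$\Vdash\forall a\,\exists x\,(x\sim a)$. Thus $\sim$ is an isomorphism from $\MD$ onto $\cN_\in$.
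\end{theorem}
We use $\varepsilon$-induction on $a$. The induction hypothesis and collection give a set $C$ such that
$(\forall b\eps a)(\exists y\eps C)\,y\sim b$. Let $c=\mathrm{dom}(C)$, where $\mathrm{dom}(C)$ is the
functional $\{y\;;\;\exists\pi\,(y,\pi)\in C\}$. Clearly,
\[\III\Vdash\forall C\,\forall y\,(\bv{y\in\mathrm{dom}(C)}\ne1\to y\neps C).\]
So $y\eps C$ implies $y\inD c$.

The formula $X[y]\equiv(\exists b\eps a)\,y\sim b$ is compatible with $\eqD$. By
lemma~\ref{bisim}(ii), every $y$ which satisfies it is $\eqD$ to an $\varepsilon$-element of $C$, so
that $y\inD c$. Theorem~\ref{sep} therefore gives a $g$ such that $y\inD g\leftrightarrow X[y]$ for all
$y$. By lemma~\ref{bisim}(i), we have $g\sim a$.\qed

\begin{theorem}\label{main}
From each sentence $F$ of ZF, one can compute a closed $\lambda_c$-term $\theta_F$ such that, for every
ground model $\cM$ of ZF + DC, the following are equivalent:\\
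i)~~$\cM\models F$;\\
ii)~~$\theta_F\Vdash F$ in the BBC algebra of $\cM$;\\
iii)~~some term without variables (possibly with oracles) realizes $F$.
\end{theorem}
For each formula $F(x_1,\ldots,x_k)$ of ZF, we have
\[\Vdash\forall\vec x\,\forall\vec a\,\big(x_1\sim a_1,\ldots,x_k\sim a_k\to
(F(\vec a)\leftrightarrow\cD[\bv{F(\vec x)}])\big).\]
This is shown by induction on $F$. The case of $\notin$ is lemma~\ref{bisim}(ii). The cases of $\bot$ and
$\to$ follow from theorem~\ref{los}. That of $\forall$ follows from theorem~\ref{los},
lemma~\ref{bisim}(iii) and theorem~\ref{iso}. The case of $\subset$ reduces to the others, since both
structures satisfy $x\subset y\leftrightarrow\forall z(z\notin y\to z\notin x)$.

This deduction is built effectively from $F$. The realizers of the formulas from which it starts are
fixed closed $\lambda_c$-terms, and we have only used ZF + DC to check them. So, for a sentence $F$, we
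compute a closed $\lambda_c$-term $\vartheta_F$, independent of $\cM$, such that
$\vartheta_F\Vdash\cD[\bv F]\to F$. We set $\theta_F=\vartheta_F\,\delta$.

If $\cM\models F$, then $\delta\Vdash\cD[\bv F]$, so that $\theta_F\Vdash F$. Thus (i) implies (ii),
which implies (iii). If $\xi\Vdash F$ has no variables and $\cM\models\neg F$, then
$\theta_{\neg F}\,\xi\Vdash\bot$. This contradicts theorem~\ref{known}(i).\qed

\begin{corollary}\ \\
i)~~One closed $\lambda_c$-term realizes the full axiom of choice in the BBC algebra of every model of ZFC.\\
ii)~~$V=L$, the generalized continuum hypothesis, the existence of a measurable or of a supercompact
cardinal, and the axiom of determinacy are each realized by a closed $\lambda_c$-term, over every model
of ZF + DC which satisfies them.\\
iii)~~For every sentence $F$ of ZF, exactly one of $\Vdash F$ and $\Vdash\neg F$ holds.
\end{corollary}

{\small\textbf{Remark.} In this algebra, a realizer of a $\Sigma^0_1$ formula computes a witness
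\cite{Kbar}. The extraction of programs described there therefore applies to proofs from any axioms
true in $\cM$: each axiom $F$ is replaced with $\theta_F$. The terms $\theta_F$ come from translating
the above proofs, and they are long. We make no claim about their efficiency. We do not know whether DC
can be dropped from the assumptions on $\cM$.}

\section{Non-extensional choice}\label{limits}
Theorem~\ref{main} is about formulas of ZF, whereas (CC) and (DC) hold for all formulas of \ZFe. We show
that, for such formulas, one cannot go further. A formula $R[x,y]$ is called \emph{functional} if
\[H\equiv\forall x\forall y\forall y'\,(R[x,y],R[x,y']\to y=y')\]
holds, with the strong equality.

\begin{lemma}\label{countable}
In $\cN$, if $R[x,y]$ is functional, there is an $s$, countable in $\MD$, such that $R[x,y]$ and
$x\eqD\emptyset$ imply $y\inD s$.
\end{lemma}
We first work in $\cM$. For $\theta\Vdash H$, let
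\[s(\theta,x)=\{y\;;\;\exists a\,(a\Vdash R[x,y]\ \wedge\ \theta aa\nVdash\top\to\bot)\},\]
and let $s(\theta,x)=\emptyset$ for other $\theta$. We claim that this is a countable set.

Let $a$ witness $y\in s(\theta,x)$. Then $\theta aa$ realizes $y=y$, that is $\bot\to\bot$. By
theorem~\ref{known}(v), $\theta aa\qq_0\star\pi_0$ reduces to a process with head $\qq_0$. By
lemma~\ref{open}, there is an $O_n$ containing $a$ such that the same is true of
$\theta ab\qq_0\star\pi_0$ for all $b\in O_n$. Hence $\theta ab\nVdash\top\to\bot$ for $b\in O_n$. So no
$b\in O_n$ realizes $R[x,y']$ with $y'\ne y$. Thus $y$ is determined by $n$, which proves the claim.

In $\cN$, take $\theta\eps\Lt$ such that $\bv{\theta\Vdash H}=1$, and let $s=s(\theta,\emptyset)$.
Suppose $R[x,y]$, and take $a\eps\Lt$ such that $\bv{a\Vdash R[x,y]}=1$. Then $\theta aa\eps\Lt$ and
$\bv{\theta aa\Vdash\bot\to\bot}=1$. By lemma~\ref{reflect}(iv), $\bv{\theta aa\Vdash\top\to\bot}=0$.
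So $y\inD s(\theta,x)$. If $x\eqD\emptyset$, this gives $y\inD s$.\qed

Consider the formula
\[Q[x,y]\ \equiv\ (\MD\models y\subset\NN)\ \wedge\
\forall n\indi\big(n\inD y\leftrightarrow\bv{n\in x}\ne0\big).\]
By lemma~\ref{omega}, for each $x$ there is a $y\eps\gl\cP(\NN)$ such that $Q[x,y]$, and $y$ is unique up
to $\eqD$.

\begin{theorem}\label{fail}
The following hold in $\cN$, for all formulas $R,S$ of \ZFe\ with parameters.\\
i)~~If $R[x,y]$ is functional and implies $Q[x,y]$, then some $x\eps\gl\cP(\NN)$ has no image by $R$.\\
ii)~~$S[y]$ does not select exactly one individual in each $\eqD$-class of countable ordinals of $\MD$.
\end{theorem}
We first show that, if $\MD\models w\subset\NN$, there is an $x\eps\gl\cP(\NN)$ such that
$x\eqD\emptyset$ and $Q[x,w]$.

By theorem~\ref{known}(vi), there is an $e\eps\gl2$ other than $0,1$. Replacing it with $\neg e$ if
necessary, we may assume $\neg\cD[e]$. By (CC), there is an $f$ such that, for every integer $n$, we have
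$f[n]=e$ if $n\inD w$, and $f[n]=0$ otherwise. Let $x=\{n\in\NN\;;\;f[n]=1\}$. Then
$\bv{n\in x}=f[n]$ for every integer $n$, so that $Q[x,w]$. No integer is an $\inD$-element of $x$, so
$x\eqD\emptyset$ by lemma~\ref{omega}(i).

i)~~Otherwise, let $s$ be given by lemma~\ref{countable}. For $w$ and $x$ as above, the image of $x$ by
$R$ is $\eqD w$, so that $w\inD s$. Hence $\MD\models\cP(\NN)\subset s$, which is absurd.

ii)~~Suppose that it does. Let $o$ be a surjection from $\cP(\NN)$ onto $\omega_1$ in $\cM$. The formula
\[R[x,y]\ \equiv\ S[y]\wedge\exists w\,\big(Q[x,w]\wedge y\eqD o(w)\big)\]
is functional. Let $s$ be given by lemma~\ref{countable}. As in (i), we get $o(w)\inD s$ for every real
$w$ of $\MD$. Hence $\MD\models\omega_1\subset s$, which is absurd.\qed

{\small\textbf{Remark.} By (i), the \emph{non-extensional axiom of choice} (every relation contains a
function with the same domain) is refuted in the BBC model, although it holds in the countable algebras
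with the instruction \emph{quote} \cite{K2,Mat}. By (ii), one cannot choose an individual $x\sim u$ for
each ordinal $u<\omega_1$ of $\cN_\in$. So (CC) does not extend to the index set $\omega_1$.}

\section{Coherence spaces}\label{coh}
Streicher's algebra \cite{Str} is built on the bifree solution of $\DD\cong\Sigma^{\DD^\omega}$ in
coherence spaces, where $\Sigma$ is the two-element lattice. We have $\Lambda=\DD$ and $\Pi=\DD^\omega$,
and $t\star\pi\in\bbot$ iff $t(\pi)=\top$. We use the following properties.

The elements of $\DD$ are the cliques of a countable web, and $\DD$ is a model of the $\lambda$-calculus
with continuous application. The only realizer of $\bot$ is a finite clique $\top_\DD$. The set $P$ of
proof-like elements does not contain $\top_\DD$. It contains $\emptyset$ and the values of the closed
$\lambda_c$-terms, and it is closed under application and increasing unions.

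\begin{theorem}
In Streicher's algebra, over a ground model of ZF + DC, $\cN_\in$ is isomorphic to $\MD$. A sentence of
ZF is realized by an element of $P$ iff it is true in $\cM$. In particular, $\cN_\in$ satisfies the axiom
of choice if $\cM$ does.
\end{theorem}
Sections~\ref{inner} to~\ref{true} use only theorem~\ref{known}(i)--(iii) and the last assertion of
lemma~\ref{open}. We read $\succ$ as equality, and we replace both the closed $\lambda_c$-terms and the
terms without variables with the elements of $P$. Then theorem~\ref{known}(i) is clear. The assertion of
lemma~\ref{open} holds for the Scott topology, which has a countable base indexed by the finite cliques.

For theorem~\ref{known}(ii), we need a variant. With the usual $\lambda$-terms zero and pred, let
\[\Phi=\lambda r\lambda\psi\lambda m\;\mathrm{zero}\,m\,(\psi\ul0)\,
\big(r\,(\lambda i\,\psi(\sigma i))\,(\mathrm{pred}\,m)\big).\]
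Set $\nu_0=\emptyset$, $\nu_{k+1}=\Phi\nu_k$ and $\nu=\bigcup_k\nu_k\in P$. By induction on $k$, the
element $\nu_k\psi$ only depends on $\psi\ul0,\ldots,\psi\ul{k-1}$, and $\nu_k\psi\ul i=\psi\ul i$ for
$i<k$. Hence $\nu\psi\ul i=\psi\ul i$ for all $i$.

Given a sequence $(\xi_i)$, define by cases $\psi_k$ such that $\psi_k\ul i=\xi_i$ for $i<k$. The
sequence $\nu_k\psi_k$ is increasing, and its union $\phi$ satisfies $\phi\ul i=\xi_i$ for all $i$. If
$U\phi\Vdash\bot$, then $U(\nu_k\psi_k)\Vdash\bot$ for some $k$, by continuity. If $\psi\ul i=\xi_i$ for
$i<k$, then $\nu\psi\supset\nu_k\psi=\nu_k\psi_k$, so that $U(\nu\psi)\Vdash\bot$. This is
theorem~\ref{known}(ii), with $U(\nu\psi)$ instead of $U\psi$ in the conclusion.

This variant is enough, because $\nu\psi$ and $\psi$ agree on the numerals. In lemma~\ref{timer}, take
$T=\lambda d\lambda j\lambda c\;d\big(\nu(\chi\,j\,(\KKK\III)(\KKK c))\big)$. In the proofs of (CC) and
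(DC) in \cite{Kbar}, continuity is applied only to the realizer $U$ of the hypothesis
$\forall f\,\neg\forall n\indi F$. The term $\lambda\psi\,U(\nu\psi)$ realizes the same hypothesis, and
these proofs go through when it is given to the bar recursion operator in place of $U$.\qed

\end{document}
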